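\documentclass[oribibl]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\mash}{\mathfrak{C}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Stochastic Context-Free Grammars and Regular Languages in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the probability that a stochastic context-free grammar (SCFG) $G$ generates a string accepted by a deterministic finite automaton $D$. Etessami, Stewart and Yannakakis approximated it within additive error $\epsilon$ in time polynomial in $|G|$, $|D|$, $\log(1/\epsilon)$ and $2^{\mathfrak c(G)}$, where the critical depth $\mathfrak c(G)$ can be linear in $|G|$.

We remove the dependence on critical depth. For every $G$ and $D$, the probability can be computed within \emph{relative} error $\epsilon$ in time polynomial in $|G|$, $|D|$ and $\log(1/\epsilon)$, in the Turing model. The same holds for deterministic bottom-up tree automata reading the parse tree, and for quantitative model checking of stateless probabilistic pushdown processes against deterministic $\omega$-automata. We also show that comparing the probability exactly with a rational number is P-time equivalent to PosSLP.
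\end{abstract}

\section{Introduction}

A \emph{stochastic context-free grammar} (SCFG) generates a random string by choosing each rule of a derivation independently, with a given probability. This paper is about the following problem.

\emph{Given an SCFG $G$, a nonterminal $A$, and a deterministic finite automaton (DFA) $D$, compute the probability $q_A^{G,D}$ that the derivation from $A$ ends in a string of $L(D)$.}

Termination probabilities, string probabilities, prefix probabilities \cite{JL91} and infix probabilities \cite{NS11} are special cases. In verification, the problem amounts to model checking finite-string properties of 1-exit recursive Markov chains (1-RMCs) \cite{EY09}, or of stateless probabilistic pushdown automata (pBPAs) \cite{EKM06}. The answer can be irrational, so we ask for an approximation.

\medskip\noindent{\bf Previous Work.}
The termination probabilities of $G$ are the least fixed point (LFP) of a \emph{probabilistic polynomial system} (PPS). Etessami and Yannakakis \cite{EY09} proposed Newton's method for such systems, and Esparza, Kiefer and Luttenberger \cite{EKL10} analysed its convergence. Etessami, Stewart and Yannakakis \cite{ESY12} proved that a rounded version runs in P-time once the variables with value $0$ or $1$ are removed.

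The probability $q_A^{G,D}$ is obtained from the LFP of a product of $G$ and $D$ \cite{NS11}. The product is a monotone system but not a PPS. For general monotone systems any nontrivial approximation is PosSLP-hard \cite{EY09}, and the known bounds for Newton's method are exponential in the depth of the system \cite{SEY15}.

The closest work to ours is \cite{ESY13}. Its authors observed that the product system preserves \emph{balanced} vectors and \emph{collapses} onto the PPS of $G$. They deduced an additive approximation in time polynomial in $|G|$, $|D|$, $\log(1/\epsilon)$ and $2^{\mathfrak c(G)}$. Here $\mathfrak c(G)$ is the largest number of critical strongly connected components (SCCs) on a dependency path. They also gave a family of grammars in which a probability of $2^{-2^n}$ at the bottom decides whether the answer at the top is $0$ or $1/2$, as evidence that the exponential dependence would be hard to avoid.

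To our knowledge, the only bounds for arbitrary $G$, and for quantitative $\omega$-regular model checking of 1-RMCs \cite{EKM06,EY12}, have come from decision procedures for the reals. These give PSPACE. A recent preprint \cite{Mei26} places the existential theory of the reals in the counting hierarchy.

\medskip\noindent{\bf Our Results.}
We show that $q_A^{G,D}$ can be approximated in P-time with no assumption on $G$ or $D$. The error is relative and the output is a floating-point number, so doubly exponentially small probabilities, and conditional probabilities, are also computed accurately. The theorem applies to every monotone system that collapses onto a PPS, which includes products with tree automata. It yields P-time quantitative model checking of pBPAs and 1-RMCs against deterministic $\omega$-automata. It also shows that the exact threshold problem is equivalent to PosSLP, as was known for $L(D)=\Sigma^*$ \cite{EY09,ESY12}.

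A small example shows the difficulty. Let $X$ be the stochastic matrix with
\[
X=\tfrac12W+\tfrac12X^2,\qquad W=\begin{pmatrix}1-\theta&\theta\\0&1\end{pmatrix}.
\]
Then $X_{12}=\sqrt\theta$. Newton's method only halves the missing probability mass at each step. It therefore needs on the order of $\log(1/\theta)$ steps to find $X_{12}$, and $\theta$ can be $2^{-2^n}$. However, $(1-\sigma)I$ is a subsolution as soon as $\sigma^2\ge\theta$, so we could jump directly to the scale $\sqrt\theta$.

We prove that such a jump is available whenever it is needed. A critical component with $m$ coordinates has at most $m+1$ significant scales. Near them we take Newton steps. Between them a rescaled Jacobian is almost idempotent, and this lets us construct a subsolution at the next significant scale. Altogether $O(m^2)$ rounds suffice, whatever the coefficients and the precision. We have made no attempt to optimize the other polynomial factors.

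We take the notions of balance and collapse from \cite{ESY13}. To avoid cancellation we use the elimination method of Grassmann, Taksar and Heyman \cite{GTH85}, in the form of \cite{AXY02}. That method has been used for accurate solutions of other nonlinear matrix equations \cite{NP14}, including the matrix square root in the example above \cite{BIMM26}. Skipping the uneventful parts of a path is also the idea behind the interior-point method of Vavasis and Ye \cite{VY96}, although our construction is different.

Section 2 recalls the background. Section 3 states the main theorem and constructs the jump. Section 4 gives the algorithm for critical components, and Section 5 gives the consequences for grammars. The appendices contain the proofs.

\section{Definitions and Background}

An SCFG has rules $A\to\gamma$, where $\gamma$ is a possibly empty string of terminals and nonterminals. The rules have positive rational probabilities, whose sum for each $A$ is at most $1$. The grammar is \emph{proper} if all these sums equal $1$. A DFA has states $Q$, start state $s_0$ and final states $F$.

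A \emph{monotone polynomial system} (MPS) is a system $x=P(x)$ of polynomials with nonnegative coefficients. All our systems have degree at most two. We write
\[
P(x)=P_0+P_1x+P_2(x,x),\qquad B(x)=P_1+2P_2(x,\cdot),
\]
where $P_2$ is symmetric and bilinear, and $B$ is the Jacobian. The LFP $q$, when it exists, is the least nonnegative solution, and it is the limit of $P^k(0)$. We write $\rho$ for spectral radius. Any nonnegative solution $x$ with $\rho(B(x))<1$ is the LFP, because $0\le x-q\le B(x)(x-q)$.

A PPS is an MPS with $P(\vone)\le\vone$. It is in \emph{simple normal form} (SNF) if every polynomial is affine or is a monomial $x_jx_k$. Its SCCs are those of the graph with an edge from $x_i$ to each variable occurring in $P(x)_i$. We write $|P|$ for encoding size.

\begin{proposition}\label{prop:known}
Let $x=P(x)$ be a rational PPS in SNF, with LFP $q$.
\begin{itemize}
\item[(a)] The variables with $q_i=0$ and those with $q_i=1$ can be found in P-time \cite{EY09}. If the system is strongly connected and $q=\vone$, then $\rho(B(\vone))\le1$, and equality can be tested in P-time \cite[Appendix B]{ESY13}. In the case of equality the system is called \emph{critical}.
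\item[(b)] If $0<q<\vone$, then $1-q_i\ge2^{-4|P|}$ for all $i$, $\rho(B(q))<1$, and $\|(I-B(q))^{-1}\|_\infty\le2^{14|P|+3}$ (\cite{ESY12} and \cite[Appendix B]{ESY13}).
\end{itemize}
\end{proposition}

By adding nonterminals we may assume that each nonterminal $A$ has only rules $A\to A'$, or a single rule $A\to A'A''$ of probability $1$, or a single rule of probability $1$ producing a terminal or the empty string \cite{ESY13}. The PPS $x=P_G(x)$ of the grammar is then in SNF.

The \emph{product system} has a $Q\times Q$ matrix of variables $y_A$ for each $A$. In the three cases its equations are $y_A=\sum p(A\to A')\,y_{A'}$, $y_A=y_{A'}y_{A''}$, and $y_A=$ the transition matrix of the string produced. In its LFP, the entry $y_A(s,t)$ is the probability that $A$ generates a string taking $D$ from $s$ to $t$ \cite{NS11,ESY13}. Hence $q_A^{G,D}=\sum_{t\in F}y_A(s_0,t)$.

A \emph{floating-point number} is a number $M2^e$, with integers $M$ and $e$ written in binary. A \emph{$\delta$-approximation} of $a\ge0$ is a number in $[e^{-\delta}a,e^{\delta}a]$. In particular, zero must be approximated by zero. A circuit is \emph{subtraction-free} if it uses only $+,\times,/$ on nonnegative numbers. Logarithms are to base $2$.

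\section{Lifts, Restarts, and Flat Systems}

Partition $m$ coordinates into nonempty \emph{rows}. Label each row with a variable of a PPS $x=P(x)$, using every variable at least once. A vector $y\in\mathbb R^m$ is \emph{balanced} if rows with the same label have the same sum. These sums form its \emph{collapse} $\mash(y)$.

\begin{definition}
An MPS $y=\hat P(y)$ is a \emph{lift} of $x=P(x)$ if, for every balanced $y\ge0$, the vector $\hat P(y)$ is balanced and $\mash(\hat P(y))=P(\mash(y))$.
\end{definition}

The product system is a lift of $P_G$: its rows are the rows of the matrices $y_A$, labelled by $x_A$. Iterating from $0$ shows that every lift has an LFP $\hat q$, which is balanced and collapses to $q$. Our main result is the following.

\begin{theorem}\label{thm:main}
Given a rational PPS in SNF, a rational lift of it, and $0<\epsilon<1/2$, one can compute floating-point $\epsilon$-approximations of all coordinates of $\hat q$ in time $\poly(N,\log(1/\epsilon))$ in the Turing model, where $N=|P|+|\hat P|$.

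With unit-cost exact rational arithmetic, $\poly(N,\log\log(1/\epsilon))$ operations suffice.
\end{theorem}

The main work concerns critical SCCs. We first put them in a standard form.

Let $\SSS$ be the set of nonnegative vectors in which every row sums to $1$. Let $\|x\|$ be the largest $\ell_1$-norm of a row of $x$, and give matrices the induced norm. A nonnegative matrix $M$ is \emph{conservative} if $M\SSS\subseteq\SSS$. A symmetric bilinear map $\Psi$ with nonnegative coefficients is \emph{conservative} if $\Psi(\SSS,\SSS)\subseteq\SSS$.

Every $x$ satisfies $|x|\le\|x\|V$ for some $V\in\SSS$. Thus conservative matrices have norm $1$ and entries at most $1$, and $\|\Psi(x,y)\|\le\|x\|\|y\|$. We write $\Psi_y$ for the matrix $\Psi(y,\cdot)$.

A \emph{normal system} $(W,\Psi)$ consists of $W\in\SSS$ and a conservative $\Psi$. It stands for the equation
\[
X=f(X):=\tfrac12W+\tfrac12\Psi(X,X).
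\]
The row sums of $f^k(0)$ follow the iteration $z\mapsto\frac12+\frac12z^2$ and tend to $1$. So the LFP lies in $\SSS$, and it is the only solution in $\SSS$. We call it the \emph{solution}.

\begin{lemma}\label{lem:normal}
For every lift of a critical, strongly connected PPS with $q=\vone$, we have $\hat q=y^0+UX$. Here $y^0\ge0$, $U$ is diagonal with entries in $(0,\frac12]$, and $X$ is the solution of a normal system.
\end{lemma}

If we know a subsolution, then the rescaled remainder solves another normal system.

\begin{lemma}[Restart]\label{lem:restart}
Let $(W,\Psi)$ be a normal system with solution $X$. Let $0<\sigma\le1$, and let $y\in(1-\sigma)\SSS$ satisfy $f(y)\ge y$. Put
\[
T=\frac{2(f(y)-y)}{\sigma^2},\qquad \Phi=\sigma(I-\Psi_y)^{-1}.
\]
Then $T\in\SSS$, the pair $(W',\Psi')=(\Phi T,\Phi\Psi)$ is a normal system, and its solution $X'$ satisfies $X=y+\sigma X'$. A subtraction-free circuit of size $\poly(m)$ computes $(W',\Psi')$ from $\Psi,y,\sigma,T$.
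\end{lemma}

The \emph{Newton restart} uses $y=W/2$, which is the first Newton iterate. It has $\sigma=\frac12$ and $T=\Psi(W,W)$. We next construct restarts with much smaller $\sigma$.

We assume that $m$ exceeds a large absolute constant. This can be arranged by adding one-coordinate rows with $W_j=1$ and $\Psi(x,y)_j=x_jy_j$. Constants in $O(\cdot)$ are absolute, and $x=x'+O(\beta)$ means $\|x-x'\|=O(\beta)$. Set
\[
c=m^{-5},\qquad \sigma_0=m^{-7},\qquad \alpha=m^{-21},\qquad \eta=\alpha^6 .
\]

\begin{definition}
A normal system is \emph{flat} if the matrix $A=\Psi_W$ satisfies $\|A^2-A\|\le\eta$ and $\|AW-W\|\le\eta$.
\end{definition}

For a flat system, choose any partition of the coordinates into sets $H,J,L$ such that
\begin{equation}\label{eq:part}
\begin{aligned}
&W_j\ge\alpha\ \text{ on }H,&\qquad& W_j\le2\alpha\ \text{ on }J\cup L,\\
&A_{jj}\ge c\ \text{ on }J,&& A_{jj}\le2c\ \text{ on }L .
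\end{aligned}
\end{equation}
The coordinates in $J$ are small but feed back strongly into themselves. We hold them at zero, and adjust the heavy coordinates $H$ to keep the row sums fixed.

Write $x_J$ for $x$ with the coordinates outside $J$ set to zero, and similarly $x_H$ and $x_L$. Let $\bar W\in\SSS$ be $W_H$ with its rows normalized. Let $\langle x\rangle$ be obtained from $\bar W$ by multiplying each row by the sum of the same row of $x$. Define
\[
\Pi x=(x-x_J)-\langle x-x_J\rangle,\qquad g_\sigma(y)=\Pi f(y)+(1-\sigma)\bar W .
\]

\begin{lemma}[Jump]\label{lem:jump}
For a flat system and $0<\sigma\le\sigma_0$, the map $g_\sigma$ has a unique fixed point $y_\sigma$ within distance $m^{-4}$ of $W$. It is continuous in $\sigma$, and it has the following properties.
\begin{itemize}
\item[(i)] It lies in $(1-\sigma)\SSS$, vanishes on $J$, and is at least $\alpha/4$ on $H$. Moreover $y_\sigma=(1-\sigma)\bar W+O(m^{-15})=W+O(\sigma_0)$.
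\item[(ii)] The vector $T=2(f(y_\sigma)-y_\sigma)/\sigma^2$ satisfies
\[
T_J=2f(y_\sigma)_J/\sigma^2,\qquad T=T_J+\bar W-\langle T_J\rangle .
\]
So we can restart at $y_\sigma$ whenever $\tau(\sigma):=\|T_J\|\le1$. Also $\tau(\sigma_0)<\frac14$.
\item[(iii)] The vector $(y_\sigma)_L$ is the LFP of the MPS $z=f((y_\sigma)_H+z)_L$, whose variables are the coordinates in $L$. Its Jacobian $M$ at the LFP has $\rho(M)<1$, and the entries of $(I-M)^{-1}$ are at most $4m^2$.
\end{itemize}
\end{lemma}

\section{Newton's Method with Jumps}

The following algorithm takes a normal system $(W_0,\Psi_0)$, with solution $X_0$, and an integer $K\ge1$ in binary. It keeps a current system $(W,\Psi)$, a vector $Y$, and a \emph{scale} $s$. Initially these are $(W_0,\Psi_0)$, $0$ and $1$. A restart at $(y,\sigma)$ replaces the system as in Lemma~\ref{lem:restart}, and replaces $(Y,s)$ by $(Y+sy,s\sigma)$. Thus we always have $X_0=Y+sX$, where $X$ is the solution of the current system.

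\medskip\noindent{\bf Algorithm.} While $s>2^{-K}$, perform the following \emph{round}. Then output $Y$.
\begin{enumerate}
\item Test for flatness. The test must accept if both norms in the definition are at most $\eta/2$, and must reject if the system is not flat.
\item If it accepts, choose a partition satisfying (\ref{eq:part}). Test an integer $k$ by estimating $\tau(2^{-k}\sigma_0)$. The integer must pass if this value is below $\frac14$, and must fail if it is above $\frac12$. By binary search, find a passing $k\in\{0,\dots,K\}$ such that $k=K$ or $k+1$ fails. Restart at $y_\sigma$, with $\sigma=2^{-k}\sigma_0$.
\item Perform a Newton restart.
\end{enumerate}
The binary search is valid because $k=0$ passes, and it needs no monotonicity. The slack in the tests allows us to carry them out on approximations.

\begin{theorem}\label{thm:rounds}
For every normal system, every $K$, and all permitted outcomes of the tests, the algorithm stops after $O(m^2)$ rounds. Its output satisfies $0\le X_0-Y\le2^{-K}\vone$.
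\end{theorem}

The proof rests on the following lemma. Its breakpoints are used only in the analysis.

\begin{lemma}\label{lem:progress}
There are $\Lambda=2^{O(m)}$ and a set of at most $m+1$ real \emph{breakpoints}, depending only on $(W_0,\Psi_0)$, with the following property. If a round starts at scale $s$ and ends at scale $s'>2^{-K}$, then $[s'/\Lambda,s\Lambda]$ contains a breakpoint.
\end{lemma}

Each round at least halves the scale. So a given breakpoint lies in at most $2\log\Lambda+2=O(m)$ of these intervals, and Theorem~\ref{thm:rounds} follows.

We will use exponentially large $K$, so the algorithm has to be run in floating point. This is possible because restarts are subtraction-free, and because Lemma~\ref{lem:jump} reduces the computation of $y_\sigma$ to well-conditioned problems. Appendix C gives the details and completes the proof of Theorem~\ref{thm:main}.

\section{Consequences for SCFGs}

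A deterministic bottom-up \emph{tree automaton} for $G$ has a finite set of states $Q$, some of them accepting. For each rule $r$ with $k$ nonterminal occurrences on its right side, it has a map $\Delta_r:Q^k\to Q$, given as a complete table. These maps assign a state to every finite parse tree.

\begin{corollary}\label{cor:dfa}
For every SCFG $G$, nonterminal $A$ and DFA $D$, an $\epsilon$-approximation of $q_A^{G,D}$ can be computed in time $\poly(|G|,|D|,\log(1/\epsilon))$. The same holds for the probability that the parse tree from $A$ is finite and is accepted by a given deterministic bottom-up tree automaton $D$.
\end{corollary}

We represent a pBPA or 1-RMC with labelled steps as a proper SCFG in which every right side begins with a terminal. A leftmost derivation that does not terminate then emits an infinite word.

\begin{corollary}\label{cor:omega}
Let $G$ be such a grammar, and let $D$ be a deterministic B\"uchi, parity, Rabin, Streett or Muller automaton. An $\epsilon$-approximation of the probability that $G$, from a given nonterminal, emits an infinite word accepted by $D$ can be computed in time $\poly(|G|,|D|,\log(1/\epsilon))$.
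\end{corollary}

In particular, the time is polynomial in $|G|$ and $\log(1/\epsilon)$ for each fixed $\omega$-regular or LTL property.

PosSLP asks whether an arithmetic circuit over $+,-,\times$, with input $1$, evaluates to a positive integer.

\begin{corollary}\label{cor:posslp}
Deciding whether $q_A^{G,D}\ge p$, given an SCFG $G$, a nonterminal $A$, a DFA $D$ and a rational $p$, is equivalent to PosSLP under P-time Turing reductions.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AXY02} A.~S. Alfa, J. Xue, Q. Ye. Accurate computation of the smallest eigenvalue of a diagonally dominant M-matrix. \emph{Math. Comp.} 71, 2002.
\bibitem{ABKM09} E. Allender, P. B\"urgisser, J. Kjeldgaard-Pedersen, P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38(5), 2009.
\bibitem{BPR96} S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{J. ACM} 43(6), 1996.
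\bibitem{BIMM26} D.~A. Bini, B. Iannazzo, B. Meini, J. Meng. Component-wise accurate computation of the square root of an M-matrix. arXiv:2605.21679, 2026.
\bibitem{EKL10} J. Esparza, S. Kiefer, M. Luttenberger. Computing the least fixed point of positive polynomial systems. \emph{SIAM J. Comput.} 39(6), 2010.
\bibitem{EKM06} J. Esparza, A. Ku\v{c}era, R. Mayr. Model checking probabilistic pushdown automata. \emph{Log. Methods Comput. Sci.} 2(1), 2006.
\bibitem{ESY12} K. Etessami, A. Stewart, M. Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. \emph{STOC} 2012. arXiv:1201.2374.
\bibitem{ESY13} K. Etessami, A. Stewart, M. Yannakakis. Stochastic context-free grammars, regular languages, and Newton's method. \emph{ICALP} 2013. arXiv:1302.6411.
\bibitem{EY09} K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J. ACM} 56(1), 2009.
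\bibitem{EY12} K. Etessami, M. Yannakakis. Model checking of recursive probabilistic systems. \emph{ACM Trans. Comput. Log.} 13(2), 2012.
\bibitem{GTH85} W.~K. Grassmann, M.~I. Taksar, D.~P. Heyman. Regenerative analysis and steady state distributions for Markov chains. \emph{Oper. Res.} 33(5), 1985.
\bibitem{JL91} F. Jelinek, J.~D. Lafferty. Computation of the probability of initial substring generation by stochastic context-free grammars. \emph{Comput. Linguist.} 17(3), 1991.
\bibitem{Mei26} A. Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.
\bibitem{NS11} M.-J. Nederhof, G. Satta. Computation of infix probabilities for probabilistic context-free grammars. \emph{EMNLP} 2011.
\bibitem{NP14} G.~T. Nguyen, F. Poloni. Componentwise accurate fluid queue computations using doubling algorithms. arXiv:1406.7301, 2014.
\bibitem{SEY15} A. Stewart, K. Etessami, M. Yannakakis. Upper bounds for Newton's method on monotone polynomial systems, and P-time model checking of probabilistic one-counter automata. \emph{J. ACM} 62(4), 2015.
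\bibitem{VY96} S.~A. Vavasis, Y. Ye. A primal-dual interior point method whose running time depends only on the constraint matrix. \emph{Math. Program.} 74, 1996.
\end{thebibliography}

\appendix

\section{Proofs for Section 3}

\subsection{Lifts and normal systems}

The identities defining a lift are polynomial identities on the space of balanced vectors. They therefore hold on that whole space, and in each degree separately. By polarization, for balanced $y$ and $v$ the vectors $\hat P_2(y,v)$ and $\hat B(y)v$ are balanced, and
\[
\mash(\hat P_2(y,v))=P_2(\mash(y),\mash(v)),\qquad \mash(\hat B(y)v)=B(\mash(y))\,\mash(v).
\]
This has two consequences. First, suppose that a coordinate labelled $x_k$ occurs in the equation of a coordinate labelled $x_i$. Then $x_k$ occurs in $P(x)_i$, as we see by taking $y>0$, and $v$ positive exactly on the rows labelled $x_k$.

Second, let $y\ge0$ be balanced with $\rho(B(\mash(y)))<1$. Summing the geometric series on nonnegative balanced vectors shows that $\rho(\hat B(y))<1$. It also shows that $(I-\hat B(y))^{-1}$ preserves balance and acts on collapses as $(I-B(\mash(y)))^{-1}$. In particular,
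\begin{equation}\label{eq:liftnorm}
\|(I-\hat B(y))^{-1}\|\le\|(I-B(\mash(y)))^{-1}\|_\infty .
\end{equation}
For product systems these facts are in \cite{ESY13}.

\begin{proof}[of Lemma~\ref{lem:normal}]
By the Perron--Frobenius theorem there is a unique $u>0$ with $B(\vone)u=u$ and $\max_iu_i=\frac12$. Put $z=\vone-u$. Since $P(\vone)=\vone$, we have
\[
P(z)=z+P_2(u,u),\qquad (I-B(z))u=2P_2(u,u).
\]
The vector $P_2(u,u)$ is nonzero, since otherwise $z$ would be a fixed point below $q$. The matrix $B(z)$ is irreducible because $z>0$. Hence $\rho(B(z))<1$.

Let $\Theta$ and $U$ be the diagonal matrices that multiply coordinates labelled $x_i$ by $z_i/P(z)_i\le1$ and by $u_i$, respectively. We let $\Theta$ act on $x$ in the same way. Then $z$ is a fixed point of $\Theta P$, and $\rho(\Theta B(z))<1$, so $z$ is its LFP. Let $y^0$ be the LFP of the lift $\Theta\hat P$. It satisfies $\mash(y^0)=z$ and $y^0\le\hat q$. Define
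\begin{align*}
W&=2U^{-1}(I-\hat B(y^0))^{-1}(\Theta^{-1}-I)y^0,\\
\Psi(V,V')&=2U^{-1}(I-\hat B(y^0))^{-1}\hat P_2(UV,UV').
\end{align*}
For $V,V'\in\SSS$, both $(\Theta^{-1}-I)y^0$ and $\hat P_2(UV,UV')$ collapse to $P_2(u,u)$. Since $2(I-B(z))^{-1}P_2(u,u)=u$, the system $(W,\Psi)$ is normal.

Finally, $X=U^{-1}(\hat q-y^0)$ lies in $\SSS$. Expanding $\hat q=\hat P(y^0+UX)$, and using $\hat P(y^0)=\Theta^{-1}y^0$, gives $X=\frac12W+\frac12\Psi(X,X)$. \qed
\end{proof}

\subsection{Restarts}

\begin{lemma}[cf.\ \cite{GTH85,AXY02}]\label{lem:gth}
Let $M\ge0$ be an $m\times m$ matrix with $\rho(M)<1$.
\begin{itemize}
\item[(a)] The matrix $(I-M)^{-1}$ can be computed in $O(m^3)$ operations on nonnegative numbers. Every subtraction has the form $1-a$, and $1/(1-a)$ is at most the largest entry of $(I-M)^{-1}$.
\item[(b)] If vectors $v>0$ and $w=(I-M)v\ge0$ are also given, no subtraction is needed.
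\end{itemize}
\end{lemma}

\begin{proof}
Split off the first index. Put $p=1-M_{11}$, $M'=M_{22}+M_{21}M_{12}/p$, and $Z=(I-M')^{-1}$. Then
\[
(I-M)^{-1}=\begin{pmatrix}1/p+M_{12}ZM_{21}/p^2&\ \ M_{12}Z/p\\ ZM_{21}/p&\ \ Z\end{pmatrix}.
\]
So $Z\ge0$, $\rho(M')<1$, and (a) follows by induction. For (b), use $p=(w_1+M_{12}v_2)/v_1$ and $(I-M')v_2=w_2+M_{21}w_1/p$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:restart}]
The rows of $f(y)-y$ sum to $\frac12+\frac12(1-\sigma)^2-(1-\sigma)=\sigma^2/2$, so $T\in\SSS$. The matrix $\Psi_y$ is $1-\sigma$ times a conservative matrix, so $\Phi=\sigma\sum_k\Psi_y^k$ is conservative. Thus $(W',\Psi')$ is normal. Its equation can be written as $(I-\Psi_y)X'=\frac\sigma2(T+\Psi(X',X'))$. Therefore
\[
f(y+\sigma X')=y+\tfrac{\sigma^2}2T+\sigma\Psi_yX'+\tfrac{\sigma^2}2\Psi(X',X')=y+\sigma X'.
\]
This vector lies in $\SSS$, so it equals $X$.

It remains to invert $I-M$ without subtraction, where $M=\Psi_y$. For rows $a,a'$ of the partition and a coordinate $k\in a'$, put $\bar M_{aa'}=\sum_{j\in a}M_{jk}$. This does not depend on the choice of $k$, because all vectors in $M\SSS$ have the same row sums.

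We have $(I-\bar M)\vone=\sigma\vone$, so Lemma~\ref{lem:gth}(b) computes $\ell^\top=\vone^\top(I-\bar M)^{-1}>0$. Put $v_j=\ell_a$ for $j\in a$. Then $(I-M^\top)v=\vone$, and we apply Lemma~\ref{lem:gth}(b) again, to $M^\top$. \qed
\end{proof}

\subsection{Jumps}

For a conservative matrix $\Gamma$ and $0<\kappa\le1$, define the conservative matrix
\[
R_\kappa=\kappa(I-(1-\kappa)\Gamma)^{-1}=\kappa\sum_{n\ge0}(1-\kappa)^n\Gamma^n .
\]
The next lemma says that a long random product hardly changes when we insert one more copy of a factor that already occurs often.

\begin{lemma}\label{lem:insert}
If $\Gamma=pC+(1-p)C'$, where $C,C'$ are conservative and $0<p\le1$, then $\|R_\kappa(C-\Gamma)R_\kappa\|\le\sqrt{\kappa/p}$.
\end{lemma}

\begin{proof}
Toss $n$ independent coins, each showing heads with probability $p$. Let $M_i$ be $C$ if coin $i$ shows heads, and $C'$ otherwise. Let $Z$ be the number of heads. Then
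\[
\sum_{i=1}^n\Gamma^{i-1}(C-\Gamma)\Gamma^{n-i}=\mathbb E\big[(Z/p-n)M_1\cdots M_n\big].
\]
The norm of this matrix is at most $\mathbb E|Z/p-n|\le\sqrt{n/p}$. Hence the norm in the lemma is at most $\kappa^2\sum_{n\ge1}(1-\kappa)^{n-1}\sqrt{n/p}$. By Jensen's inequality this is at most $\sqrt{\kappa/p}$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:jump}]
Flatness gives $\|A^n-A\|\le n\eta$ for $n\ge1$. The definition of $\bar W$ gives $\bar W\le2W_H$ and $\bar W=W+O(m\alpha)$. We also have $\|\Pi\|\le2$ and $\Pi\bar W=0$, and $(\Pi x)_j=x_j$ for $j\in L$.

\smallskip\noindent\emph{Step 1: if $x$ is supported on $H$ and has zero row sums, then $\|Ax\|=O(\alpha)\|x\|$.}
Let $V\in\SSS$ be supported on $H$. Then $\alpha V\le W$, so $A=\alpha\Psi_V+(1-\alpha)\Psi_{V'}$ for some $V'\in\SSS$. Take $\Gamma=A$ and $\kappa=\alpha^3$. Then $\|R_\kappa-A\|\le2\kappa+\eta/\kappa=3\alpha^3$, and Lemma~\ref{lem:insert} gives $A\Psi_VA=A+O(\alpha)$.

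Apply this to $W$. By symmetry $\Psi_VW=AV$, so flatness gives $AV=W+O(\alpha)$. Any $x$ as above can be written as $\|x\|(V_1-V_2)$, with $V_1,V_2\in\SSS$ supported on $H$. The claim follows.

\smallskip\noindent\emph{Step 2: the coordinates in $L$ have little feedback.}
A walk of $m$ steps in $L$ repeats some coordinate $j$. For $j\in L$ and $1\le n\le m$ we have $(A^n)_{jj}\le2c+m\eta$. Summing over $j$ and the two times at which it is visited, we see that every entry of $(A_{LL})^m$ is at most $m^3(2c+m\eta)$. So the column sums of $(A_{LL})^m$ are at most $\frac12$.

Every power of $A_{LL}$ has column sums at most $m$. Hence $\nu^\top=\vone^\top\sum_{n\ge0}(A_{LL})^n$ satisfies
\begin{equation}\label{eq:nu}
1\le\nu_j\le2m^2,\qquad \nu^\top A_{LL}=\nu^\top-\vone^\top .
\end{equation}

\smallskip\noindent\emph{Step 3: contraction.}
Let $\ZZ$ be the space of vectors that vanish on $J$ and have zero row sums. It contains the range of $\Pi$. Define
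\[
\tn x=\sum_{j\in L}\nu_j|x_j|+\tfrac18\|x\|,\qquad\text{so that}\qquad \tfrac18\|x\|\le\tn x\le3m^3\|x\|.
\]
We claim that
\begin{equation}\label{eq:contract}
\tn{\Pi\Psi_vx}\le\Big(1-\frac1{4m^2}\Big)\tn x\qquad\text{for }x\in\ZZ,\ \|v-W\|\le m^{-4}.
\end{equation}
Step 1 applies to $x_H+\langle x_L\rangle$, whose norm is at most $\|x\|$. Thus
\[
\Psi_vx=Ax_L-A\langle x_L\rangle+O(m^{-4})\|x\| .
\]
It follows that $\|\Pi\Psi_vx\|\le4\|x_L\|_1+O(m^{-4})\|x\|$.

Next, $|\langle x_L\rangle|\le2\|x\|W$, and $(AW)_j\le2\alpha+\eta$ for $j\in L$. For such $j$ we therefore have $|(\Pi\Psi_vx)_j|\le(A|x_L|)_j+O(m^{-4})\|x\|$. By (\ref{eq:nu}),
\begin{align*}
\tn{\Pi\Psi_vx}&\le\sum_{j\in L}\nu_j|x_j|-\tfrac12\|x_L\|_1+O(1/m)\|x\|\\
&\le\tn x-\big(\tfrac12\|x_L\|_1+\tfrac1{16}\|x\|\big).
\end{align*}
The last bracket is at least $\tn x/(4m^2)$, which proves (\ref{eq:contract}).

\smallskip\noindent\emph{Step 4: the fixed point.}
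We have $g_\sigma(y)-g_\sigma(y')=\Pi\Psi_{(y+y')/2}(y-y')$. Two fixed points differ by an element of $\ZZ$, so (\ref{eq:contract}) gives uniqueness.

For existence, iterate $g_\sigma$ from $y^{(0)}=(1-\sigma)\bar W$. By flatness,
\begin{equation}\label{eq:start}
f(y^{(0)})=(1-\sigma+\sigma^2/2)\bar W+O(m\alpha).
\end{equation}
So the first step, $g_\sigma(y^{(0)})-y^{(0)}=\Pi f(y^{(0)})$, lies in $\ZZ$ and has norm $O(m\alpha)$. By (\ref{eq:contract}) and induction, all iterates stay within $O(m^5\cdot m\alpha)=O(m^{-15})$ of $y^{(0)}$, and hence within $m^{-4}$ of $W$. They converge uniformly in $\sigma$, so their limit $y_\sigma$ is continuous in $\sigma$.

For $y\in(1-\sigma)\SSS$, the rows of $f(y)$ sum to $1-\sigma+\sigma^2/2$, and so
\begin{equation}\label{eq:g}
g_\sigma(y)=f(y)-f(y)_J+\langle f(y)_J\rangle-\tfrac{\sigma^2}2\bar W .
\end{equation}
Since $f(y)\ge W/2$, this vector is at least $W_H/4$. It vanishes on $J$, and its rows sum to $1-\sigma$. This proves (i).

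The formulas in (ii) follow from (\ref{eq:g}). By (\ref{eq:start}) and (i), $\|f(y_\sigma)_J\|=O(m^{-15})$. Hence $\tau(\sigma_0)=O(1/m)<\frac14$.

Equation (\ref{eq:g}) also shows that $(y_\sigma)_L$ solves the system in (iii). The Jacobian there is $M=(\Psi_{y_\sigma})_{LL}$, whose entries differ from those of $A_{LL}$ by $O(\sigma_0)$. By (\ref{eq:nu}), $\nu^\top M\le\nu^\top-\frac12\vone^\top$. So $\rho(M)<1$, the solution is the LFP, and $\vone^\top(I-M)^{-1}\le2\nu^\top$. \qed
\end{proof}

\section{Proofs for Section 4}

Throughout this appendix, $\Gamma=\Psi_0(X_0,\cdot)$, and $R_\kappa$ is defined from this fixed matrix. Put $\zeta=\eta/m$. The breakpoints are the number $1$ and the moduli of the complex roots of $d(\kappa)=\det(I-(1-\kappa)\Gamma)$. This polynomial has degree at most $m$, and $d(1)=1$.

\begin{lemma}\label{lem:gap}
There is $\Lambda=2^{O(m)}$ with the following property. If $0<s'\le s\le1$ and $[s'/\Lambda,s\Lambda]$ contains no breakpoint, then $\|R_\kappa-R_{\kappa'}\|\le\zeta$ for all $\kappa,\kappa'\in[\zeta^2s',s/\zeta]$.
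\end{lemma}

\begin{proof}
Write $\Lambda=\lambda^2$, and note that $s\Lambda<1$. Let $k$ be the number of roots of modulus less than $s'/\Lambda$. Factoring $d$ shows that, on the interval $\mathcal I=[s'/\lambda,s\lambda]$, we have $d(\kappa)=\gamma\kappa^k(1+O(m/\lambda))$ for a constant $\gamma\ne0$.

An entry of $R_\kappa$ lies in $[0,1]$ and equals $p(\kappa)/d(\kappa)$, for a polynomial $p$ of degree at most $m$. Hence
\[
p(\kappa)/(\gamma\kappa^k)=\sum_{l=-k}^{m-k}p_l\kappa^l
\]
has modulus at most $2$ on $\mathcal I$. If $[x,2x]\subseteq\mathcal I$, then the polynomial $\sum_lp_lx^lt^{l+k}$ is bounded by $2^{m+1}$ for $1\le t\le2$. Lagrange interpolation at $m+1$ equally spaced points gives $|p_l|x^l\le2^{O(m)}$.

Take $x=s'/\lambda$ for $l<0$, and $x=s\lambda/2$ for $l>0$. On $[\zeta^2s',s/\zeta]$, the entry then differs from $p_0$ by at most $2^{O(m)}/(\lambda\zeta^2)$. A sufficiently large $\lambda=2^{O(m)}$ completes the proof. \qed
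\end{proof}

Consider the state reached by any sequence of restarts, with current solution $X$. We have $Y\in(1-s)\SSS$. Define the conservative matrices
\[
\Omega=s\,(I-\Psi_0(Y,\cdot))^{-1},\qquad C=\Psi_0(X,\cdot).
\]
Then
\begin{equation}\label{eq:inv}
\Psi=\Omega\Psi_0,\qquad \Gamma=\Psi_0(Y,\cdot)+sC .
\end{equation}
The second identity follows from $X_0=Y+sX$. The first holds initially, when $\Omega=I$. It is preserved by a restart at $(y,\sigma)$, because
\[
I-\Psi_0(Y+sy,\cdot)=s\Omega^{-1}(I-\Psi_y)=s\sigma(\Phi\Omega)^{-1},
\]
so that the new value of $\Omega$ is $\Phi\Omega$.

\begin{lemma}\label{lem:quiet}
Suppose that a state has scale $s\le\zeta$, and that $E$ is a conservative matrix with $\|R_\kappa-E\|\le\zeta$ for all $\kappa\in[\zeta^2s,s/\zeta]$. Then each of $E^2$, $ECE$ and $\Omega$ equals $E+O(\zeta)$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(\zeta)$, and put $\kappa=\zeta^2s$ and $\lambda=s/\zeta$. The definition of $R$ gives
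\[
\|(I-\Gamma)R_\kappa\|\le2\kappa,\qquad I-R_\lambda=\tfrac{1-\lambda}\lambda(I-\Gamma)R_\lambda .
\]
Hence $\|R_\kappa-R_\kappa R_\lambda\|\le2\kappa/\lambda$, and so $E^2\approx E$. By (\ref{eq:inv}), Lemma~\ref{lem:insert} applies with $p=s$. It gives $ECE\approx R_\kappa\Gamma R_\kappa\approx E^2\approx E$.

By (\ref{eq:inv}) we also have $\Omega(I-\Gamma)=s(I-\Omega C)$. This matrix has norm at most $2s$, so $\|\Omega-\Omega R_\lambda\|\le2s/\lambda$, and $\Omega\approx\Omega E$. Multiplying the same identity by $R_\kappa$ gives $\|R_\kappa-\Omega CR_\kappa\|\le2\kappa/s$, so $\Omega CE\approx E$. Therefore
\[
\Omega\approx\Omega E\approx\Omega ECE\approx\Omega CE\approx E,
\]
as required. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:progress}]
Suppose that $[s'/\Lambda,s\Lambda]$ contains no breakpoint, and put $E=R_s$. By Lemma~\ref{lem:gap}, we can apply Lemma~\ref{lem:quiet}, with this $E$, to every state whose scale lies in $[s',s]$.

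\smallskip\noindent\emph{The system at the start of the round passes the flatness test.}
Write $\approx$ for equality up to $O(\zeta)$. This is not the first round, because $1$ is a breakpoint. The preceding restart was therefore a Newton restart, and so $W=\Omega V$ for some $V\in\SSS$. Thus
\[
X=\tfrac12W+\tfrac12\Omega CX=\Omega\big(\tfrac12V+\tfrac12CX\big).
\]
The second expression gives $EX\approx X$. Then $\Omega CX\approx ECEX\approx X$, so the first expression gives $W\approx X$. Consequently $A=\Omega\Psi_0(W,\cdot)\approx EC$. It follows that $A^2\approx ECEC\approx A$ and $AW\approx ECEX\approx W$. Since $O(\zeta)\le\eta/2$, the test accepts.

\smallskip\noindent\emph{The binary search cannot stop where it did.}
Since $s'>2^{-K}$, the search stopped at some $k<K$. So $k+1$ failed. With $\sigma_1=2^{-k-1}\sigma_0$, we have $\tau(\sigma_1)\ge\frac14$ and $s'=s\sigma_1$. As $\tau$ is continuous and $\tau(\sigma_0)<\frac14$, there is $\sigma\in[\sigma_1,\sigma_0]$ with $\tau(\sigma)=\frac14$.

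Consider the restart at $y=y_\sigma$, and denote the resulting objects by $W',X',\Omega',C'$. Its scale $s\sigma$ lies in $[s',s]$. From now on, let $\approx$ mean equality up to $O(\sigma_0)$. Then $\Omega'\approx E\approx\Omega$, $EC'E\approx E$, and $y\approx W$. Using $\Phi=\sigma I+\Phi\Psi_y$, we obtain
\[
W'=\Phi T=\sigma T+\Omega'\Psi_0(y,T)\approx E\Psi_0(W,T)\approx AT .
\]
Since $X'=\frac12W'+\frac12\Omega'C'X'$, this gives $EX'\approx X'$. By the symmetry of $\Psi_0$ we have $CX'=C'X$. Hence
\[
X'\approx ECEX'\approx ECX'=EC'X\approx EC'EX\approx X\approx W .
\]
For $j\in J$ we have $W_j\le2\alpha$, and therefore
\[
c\,T_j\le(AT)_j\le W'_j+O(\sigma_0)\le2X'_j+O(\sigma_0)=O(\sigma_0).
\]
Thus $\tau(\sigma)=O(m\sigma_0/c)=O(1/m)$. This contradicts $\tau(\sigma)=\frac14$. \qed
\end{proof}

\section{Rounding, and the Proof of Theorem~\ref{thm:main}}

We use floating-point numbers with $b$-bit mantissas. A procedure is \emph{$p$-stable} if it uses at most $p$ arithmetic operations and comparisons, and turns $\delta$-approximations of its inputs into $2^p\delta$-approximations of its outputs whenever $2^{-b}\le\delta\le2^{-p}$. When procedures are composed, their parameters $p$ add.

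Each of $+,\times,/$ on nonnegative numbers is $O(1)$-stable. The subtraction $1-a$, for $0\le a\le1-2^{-h}$, is $O(h+1)$-stable. A nonnegative number has \emph{height} at most $h$ if it is zero or lies in $[2^{-2^h},2^{2^h}]$. Each of $+,\times,/$ increases the height by at most $1$.

\begin{lemma}\label{lem:noncrit}
Let $x=P(x)$ be an MPS with $m$ variables and LFP $q\le\vone$. Suppose that its coefficients are real, are at most $2^h$, and have height at most $h$. Suppose also that $\rho(B(q))<1$, and that the entries of $(I-B(q))^{-1}$ are at most $2^h$. Then $q$ has height at most $h+m$, and it can be computed from the coefficients by a $\poly(m,h,\log b)$-stable procedure.
\end{lemma}

\begin{proof}
The number $q_j$ is the sum of the weights of the finite derivation trees of $x_j$. In such a tree each node selects a monomial, and the weight is the product of the selected coefficients. If $q_j>0$, there is a tree in which no variable repeats on a path. It has fewer than $2^m$ nodes, so $q_j\ge\mu:=2^{-2^{h+m}}$.

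\smallskip\noindent\emph{Sensitivity.}
Let $v=(I-B(q))^{-1}\vone$, so that $\vone\le v\le m2^h\vone$. For a suitable $\gamma=2^{-O(h+m)}$, we have $\gamma v\le\vone$ and
\[
P(q+\gamma v)=q+\gamma v-\gamma\vone+\gamma^2P_2(v,v)\le(1-\gamma/4)(q+\gamma v).
\]
Let $q(t)$ be the LFP of $e^tP$. The inequality shows that $q(\gamma/4)$ exists and is at most $2\cdot\vone$. By the tree expansion, $q(t)_j$ is a nonnegative combination of the functions $e^{nt}$. So if $q_j>0$, then $\ln q(t)_j$ is convex and increasing, and
\[
|\ln q(t)_j-\ln q_j|\le\frac{4|t|}\gamma\ln\frac2\mu\le2^{O(h+m)}|t|\qquad\text{for }|t|\le\gamma/4 .
\]
Let $\tilde P$ be the system with the given approximate coefficients. Its LFP $\tilde q$ lies between $q(-\delta)$ and $q(\delta)$, so it is a $2^{O(h+m)}\delta$-approximation of $q$. For $\delta$ below a suitable bound $2^{-O(h+m)}$, it also satisfies $\tilde B(\tilde q)v\le v-\frac12\vone$. Hence $(I-\tilde B(x))^{-1}\vone\le2v$ for $0\le x\le\tilde q$.

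\smallskip\noindent\emph{Computation.}
Run Newton's method on $\tilde P$ from $x^0=0$, carrying the residual $r^k=\tilde P(x^k)-x^k$ along with the iterate:
\[
\Delta^k=(I-\tilde B(x^k))^{-1}r^k,\qquad x^{k+1}=x^k+\Delta^k,\qquad r^{k+1}=\tilde P_2(\Delta^k,\Delta^k).
\]
The errors $e^k=\tilde q-x^k$ satisfy $e^{k+1}=(I-\tilde B(x^k))^{-1}\tilde P_2(e^k,e^k)\ge0$. As in \cite{EKL10}, if $e^k\le\lambda v$ then
\[
\tilde P_2(e^k,e^k)\le\tfrac\lambda2\big(\tilde B(\tilde q)-\tilde B(x^k)\big)v\le\tfrac\lambda2\big(I-\tilde B(x^k)\big)v ,
\]
and so $e^{k+1}\le\frac\lambda2v$. We also have $\|e^{k+1}\|_\infty\le2^{O(h+m)}\|e^k\|_\infty^2$. After $O(h+m+\log b)$ steps, the error is therefore below $2^{-b-2}\mu$. Zero coordinates remain zero, so this is a relative error of at most $2^{-b}$.

By Lemma~\ref{lem:gth}(a), the only subtractions are of the form $1-a$, with result at least $2^{-O(h+m)}$. So the computation is stable. \qed
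\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
In this proof, \emph{stable} means $\poly(N,\log b)$-stable. By the first paragraph of the preceding proof, every nonzero coordinate of $\hat q$ is at least $2^{-N2^N}$. Put $K=b+1+N2^N$.

\smallskip\noindent\emph{Decomposition.}
Using Proposition~\ref{prop:known}(a), set to zero and delete all variables with $q_i=0$, together with their rows. A variable with $q_i=1$ depends only on variables with value $1$. We process the SCCs of these variables bottom-up. We then process all variables with $0<q_i<1$ as one final block.

For each block, substitute the exact values $\hat q$ for the coordinates already processed. The result is a lift, with real coefficients of height $\poly(N)$, of the rational PPS obtained by substituting $1$ for the variables already processed. We have approximations of these coefficients. It suffices to show that the LFP of each block can be computed stably from them.

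For the final block, Proposition~\ref{prop:known}(b) and (\ref{eq:liftnorm}) allow us to apply Lemma~\ref{lem:noncrit} with $h=\poly(N)$. The same holds for a noncritical SCC with $q=\vone$, because there $(I-B(\vone))^{-1}$ is a rational matrix of polynomial bit size.

For a critical SCC, we follow the proof of Lemma~\ref{lem:normal}. The objects $u$, $z$, $\Theta$ and $(I-B(z))^{-1}$ are rational with polynomial bit size, and we compute them exactly. By (\ref{eq:liftnorm}), Lemma~\ref{lem:noncrit} computes $y^0$ stably. Lemma~\ref{lem:gth}(a) then computes the normal system stably. We run the algorithm of Section 4 on it and return $y^0+UY$. By Theorem~\ref{thm:rounds} and the choice of $K$, the exact value of this vector is a $2^{-b}$-approximation of the LFP of the block.

\smallskip\noindent\emph{Each round is stable.}
We compare the rounded run with the exact run that makes the same decisions. The flatness test, the choice of the partition (\ref{eq:part}), and the tests on $\tau$ all tolerate errors of $1/\poly(m)$. So the decisions made from the approximations are permitted in the exact run.

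Given $T$, a restart is subtraction-free. For a Newton restart, so is the computation of $T$. For a jump, we compute $y_\sigma$ and $T$ in three steps.

First, we solve the quadratic equation $y=g_\sigma(y)$ to additive accuracy by Newton's method, starting from $(1-\sigma)\bar W$. The coefficients are known within additive error $\poly(m)\delta$. We round them, and each iterate, to multiples of $2^{-b}$, and solve the linear systems exactly. The Jacobian of $g_\sigma$ is $\Pi\Psi_y$, whose range lies in $\ZZ$. So (\ref{eq:contract}) gives $\|(I-\Pi\Psi_y)^{-1}\|=O(m^5)$ whenever $\|y-W\|\le m^{-4}$. The norms of the errors therefore satisfy
\[
e_0=O(m^{-15})+\poly(m)\delta,\qquad e_{k+1}\le O(m^5)e_k^2+\poly(m)\delta .
\]
After $O(\log b)$ steps the error is $\poly(m)\delta$. Since $y_\sigma\ge\alpha/4$ on $H$, this gives a $\poly(m)\delta$-approximation of $(y_\sigma)_H$.

Second, we compute $(y_\sigma)_L$ from $(y_\sigma)_H$, using Lemma~\ref{lem:jump}(iii) and Lemma~\ref{lem:noncrit}.

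Third, we compute $T_J$ and $\tau(\sigma)$ without subtraction, using Lemma~\ref{lem:jump}(ii). If the test is passed, then $\tau(\sigma)\le\frac12$. Each row of $T_H$ is then the same row of $\bar W$ multiplied by a number $1-a\ge\frac12$, where $a$ is the row sum of $T_J$. This subtraction is stable.

To apply Lemma~\ref{lem:noncrit} here, we need a bound on the heights in the exact run. Every $\sigma$ that is tried has height $O(\log K)$. Apart from this, a round increases the heights by at most $\poly(m)$. Indeed, $(y_\sigma)_H$ is at least $\alpha/4$, the LFP in the second step adds at most $m$ to the height of its coefficients, $T_H\ge\bar W/2$, and the remaining work is a subtraction-free circuit of size $\poly(m)$. There are $O(m^2)$ rounds, so all heights are $\poly(N,\log b)$. Each round makes $O(\log K)$ tests, and is therefore stable.

\smallskip\noindent\emph{Conclusion.}
The whole computation is a composition of $\poly(N,\log b)$ stable procedures. Hence it is $p$-stable for some $p=\poly(N,\log b)$. Take $b=2\lceil\log(1/\epsilon)\rceil+N^{a}$, where the constant $a$ is large enough that $p\le b/4$. The final error is then $O(2^{p-b})\le\epsilon$. Mantissas and exponents have $\poly(N,b)$ bits, which gives the bound in the Turing model.

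With exact rational arithmetic we omit all rounding, and compute $2^{-k}$ by repeated squaring. The same error bounds hold, and the number of operations is $\poly(N,\log b)$. \qed
\end{proof}

\section{Proofs for Section 5}

\begin{proof}[of Corollary~\ref{cor:dfa}]
For a DFA, apply Theorem~\ref{thm:main} to the product system and add the relevant coordinates.

For a tree automaton, consider a rule $r$ whose nonterminal occurrences are $A_1,\dots,A_{k(r)}$. Use the following PPS, which is in SNF:
\[
x_{r,0}=1,\qquad x_{r,i}=x_{r,i-1}x_{A_i},\qquad x_A=\sum_{r\text{ for }A}p(r)\,x_{r,k(r)} .
\]
Give $x_A$ one row, indexed by $Q$, and give $x_{r,i}$ one row, indexed by $Q^i$. Put $y_{r,0}=1$ and
\[
y_{r,i}(\bar t,t)=y_{r,i-1}(\bar t)\,y_{A_i}(t),\qquad
y_A(t)=\sum_{r\text{ for }A}p(r)\sum_{\bar t:\,\Delta_r(\bar t)=t}y_{r,k(r)}(\bar t).
\]
Summing each row shows that this is a lift, and its size is polynomial in $|G|$ and $|D|$. In its LFP, $y_A(t)$ is the total probability of the finite parse trees from $A$ that receive state $t$. Theorem~\ref{thm:main} applies. \qed
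\end{proof}

\begin{proof}[of Corollary~\ref{cor:omega}]
We use the finite Markov chain of \cite{EKM06,EY12}. Let $n_A$ be the probability that the derivation from $A$ does not terminate. By Proposition~\ref{prop:known}, we can decide whether $n_A=0$, and otherwise $n_A\ge2^{-\poly(|G|)}$. So Theorem~\ref{thm:main} gives relative approximations of all the $n_A$.

For a string $\beta$ of grammar symbols, let $y_\beta(s,t)$ be the probability that $\beta$ generates a finite word taking $D$ from $s$ to $t$. The matrix $y_\beta$ is a product of transition matrices and matrices from the LFP of the product system. So we can also approximate its entries to any relative accuracy in P-time.

In an infinite derivation tree, start at the root and repeatedly move to the leftmost child whose subtree is infinite. At each node, record its nonterminal and the state of $D$ when the node is expanded. Conditioned on nontermination, these pairs form a Markov chain on $\{(A,s):n_A>0\}$. The transition from $(A,s)$ to $(A',t)$ has probability
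\[
\frac{n_{A'}}{n_A}\sum_{A\to\beta A'\beta'}p(A\to\beta A'\beta')\,y_\beta(s,t),
\]
where the sum is over all occurrences of $A'$ in rules for $A$. Given the path of the chain, the words emitted during its transitions are independent. Each is nonempty, and its distribution depends only on the transition.

Almost surely the chain enters a bottom SCC and takes each of its transitions infinitely often. The states that $D$ visits infinitely often are then almost surely those that it can visit during some transition of that SCC. These states can be found in P-time, by emptiness tests for the intersection of a context-free language with a regular language. So we can decide which bottom SCCs are accepting.

The answer is $n_A$, for the start symbol $A$, times the probability of reaching an accepting bottom SCC from $(A,s_0)$. Let $M$ be the transition matrix restricted to the transient states. The vector $(I-M)\vone$ consists of sums of transition probabilities into bottom SCCs. By Lemma~\ref{lem:gth}(b), the reachability probability is computed from the transition probabilities by a subtraction-free circuit of polynomial size. Polynomially many extra bits of precision therefore suffice. \qed
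\end{proof}

\begin{proof}[of Corollary~\ref{cor:posslp}]
The problem is PosSLP-hard already for $L(D)=\Sigma^*$ \cite{EY09}.

For the upper bound, let $N$ now include the size of $p$. The number $\xi=q_A^{G,D}-p$ is defined by a formula over the reals of size $\poly(N)$, with two quantifier blocks and polynomials of degree at most two. The formula says that some nonnegative solution of the product system lies below every nonnegative solution, and that the appropriate sum of its coordinates is $p+\xi$.

By quantifier elimination \cite{BPR96}, $\xi$ is a root of a nonzero integer polynomial whose degree and coefficient bit size are at most $2^{\poly(N)}$. Hence either $\xi=0$ or $|\xi|\ge\theta$, for an explicit $\theta=2^{-2^{\poly(N)}}$.

By Theorem~\ref{thm:main}, we can approximate $\xi$ within $\theta/4$ using $\poly(N)$ exact arithmetic operations and comparisons. This determines its sign. Such a computation can be simulated in P-time with a PosSLP oracle \cite{ABKM09}. \qed
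\end{proof}

\end{document}
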